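\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Einstein--Yang--Mills--Higgs monopoles with large Higgs vacuum value and apparent horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider asymptotically flat initial data with one end and nonzero magnetic charge for the $SU(2)$ Einstein--Yang--Mills--Higgs equations. Without any symmetry assumption, we prove that such data contain an apparent horizon whenever
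$$
8\pi Gv^2>\frac94+\frac{2\sqrt3}{\beta},
$$
where $v$ is the Higgs vacuum value and $\beta>0$ is the ratio of the Higgs mass to the vector boson mass. No globally regular static monopole exists in this range. We determine the least value of $v$ that forces a horizon up to a factor $3/2$ for every $\beta$, and we find its exact asymptotics as $\beta\to0$.
\end{abstract}

\section{Introduction and the main results}\label{sec1}

This paper deals with the constraint equations of the Einstein--Yang--Mills--Higgs system
\begin{equation}\label{con}
\left\{
\begin{aligned}
R_g+(\tr_g k)^2-|k|_g^2&=2\rho:=|E|_g^2+|\Pi|^2+\E_g,\\
(\dv_g k-d\tr_g k)_i&=J_i:=\Pi\cdot D_i\phi+E^j\cdot F_{ij},\\
D^jE_j&=\Pi\times\phi,
\end{aligned}
\right.
\quad\mbox{ in } M,
\end{equation}
where $(M,g)$ is a connected oriented Riemannian $3$-manifold without boundary, $R_g$ is its scalar curvature and $k$ is a symmetric $2$-tensor. Every $SU(2)$ bundle over $M$ is trivial, and we identify $\mathfrak{su}(2)$ with $(\R^3,\times)$. The connection $A$ and the electric field $E$ are then $\R^3$-valued $1$-forms, while the Higgs field $\phi$ and its momentum $\Pi$ are $\R^3$-valued functions. We write
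$$
D_i\phi=\partial_i\phi+A_i\times\phi,\qquad F_{ij}=\partial_iA_j-\partial_jA_i+A_i\times A_j,
$$
and, with $|F|_g^2=\sum_{i<j}|F_{ij}|^2$ in an orthonormal frame,
\begin{equation}\label{en}
\E_g=|F|_g^2+|D\phi|_g^2+2V(|\phi|),\qquad V(t)=\frac{\beta^2}{8}(\eta^2-t^2)^2.
\end{equation}
Lengths are measured in units of $\sqrt{8\pi G}/e$, where $e$ is the gauge coupling. The two parameters that remain are
$$
\eta=\sqrt{8\pi G}\,v>0\quad\mbox{ and }\quad \beta=M_H/M_W\geq0 .
$$

By a {\it monopole data set} we mean a smooth solution of \eqref{con} such that
\begin{enumerate}
\item[(i)] $M$ is the union of a compact set and one end, diffeomorphic to the exterior of a ball in $\R^3$, on which, for some $\varepsilon>0$,
$$
g_{ij}-\delta_{ij}=O_2(|x|^{-\frac12-\varepsilon}),\qquad k_{ij}=O_1(|x|^{-\frac32-\varepsilon}),
$$
$$
\tr_gk=O(|x|^{-2-\varepsilon}),\qquad \rho,J_i=O_1(|x|^{-3-\varepsilon});
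$$
\item[(ii)] $|\phi|\to\eta$ and $|D\phi|_g\to0$ as $|x|\to\infty$;
\item[(iii)] the {\it magnetic charge} $Q$, that is, the degree of $\phi/|\phi|$ on large coordinate spheres, is not zero.
\end{enumerate}
Here $O_j$ indicates the corresponding decay of the derivatives up to order $j$. An {\it apparent horizon} is a closed embedded two-sided surface $\Sigma\subset M$ whose mean curvature satisfies $H=\tr_\Sigma k$ or $H=-\tr_\Sigma k$.

The mass of the 't Hooft--Polyakov monopole is of order $v/e$ and its radius is of order $1/(ev)$. One therefore expects that a monopole must be a black hole once $\eta$ is large; see Gibbons \cite{Gi}, Lee, Nair and Weinberg \cite{LNW}, Ortiz \cite{Or} and Breitenlohner, Forg\'acs and Maison \cite{BFM1,BFM2}. Numerical integration of the static, spherically symmetric equations shows that regular solutions cease to exist at a value of $\eta$ of order one. (The parameter $\alpha$ of \cite{BFM1,BFM2} is $\eta/\sqrt2$.) We refer to \cite{LW} for large $\beta$ and to \cite{HKK} for axially symmetric solutions of higher charge.

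The analytic results are more limited. The formal limit $\beta=\infty$ is analysed in spherical symmetry in \cite{BFM2}, where the critical value is $\eta=1$. An argument against spherical black holes with hair for large $\eta$ appears in \cite[Section 4]{LNW}, under the assumption that the fields are monotone. Oliynyk \cite{Ol} constructed static monopoles for $\beta=0$ and small $\eta$. Trapped surfaces were found numerically in a particular spherical family of initial data in \cite{MK}. To our knowledge, no upper bound on $\eta$ has been proved without symmetry, even for static solutions.

We prove such a bound for all monopole data sets without apparent horizons. As in the horizon criteria of Schoen and Yau \cite{SY83} and Khuri \cite{Kh}, we begin by solving the Jang equation. Those criteria assume that a given region contains enough matter or charge relative to its size. No such information is available here, since the core of the monopole may have any size and shape. We use instead the fact that $Q$ is the index of a Callias operator \cite{Ca,An}, and we show that the energy density \eqref{en} makes this operator invertible. The use of twisted Dirac operators and Callias potentials for scalar curvature estimates follows \cite{Ll,Ce,Ze}; see also \cite{HKKZ} for applications of such estimates to the Schoen--Yau criterion.

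Our bound is expressed in terms of
\begin{equation}\label{Lam}
\Lambda(\beta)=\min\left\{\frac94+\frac{2\sqrt3}{\beta},\ \ \frac2\beta+\Big(5+\log\Big(1+\frac2\beta\Big)\Big)^2\right\}.
\end{equation}

\begin{theorem}\label{th1}
Assume $\beta>0$.
\begin{enumerate}
\item[\rm(i)] If $\eta^2>\Lambda(\beta)$, then every monopole data set contains an apparent horizon.
\item[\rm(ii)] If $\eta^2>\min\{\Lambda(\beta),\,2+2\sqrt3/\beta\}$, then there is no monopole data set with $\tr_gk=0$. In particular, there is no globally regular static monopole of any nonzero charge.
\end{enumerate}
\end{theorem}

For $\beta^2=0.4$, $4$, $40$, the number $2+2\sqrt3/\beta$ is about $7.5$, $3.7$, $2.5$. The critical values of $\eta^2$ computed in \cite{LNW} for static spherical monopoles are $3.7$, $2.4$, $1.6$.

To test the sharpness of Theorem \ref{th1} we consider the spherically symmetric data
\begin{equation}\label{sph}
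\begin{gathered}
g=\frac{dr^2}{N(r)}+r^2g_{S^2},\qquad \phi=f(r)\hat x,\qquad A=(w(r)-1)\,\hat x\times d\hat x,\\
k=0,\qquad E=0,\qquad \Pi=0,
\end{gathered}
\end{equation}
where $r=|x|$, $\hat x=x/r$ and $N>0$.

\begin{theorem}\label{th2}
Assume $\beta\geq0$ and $\eta>0$.
\begin{enumerate}
\item[\rm(i)] If $\beta(\eta^2-1)<2$, then there is a monopole data set of the form \eqref{sph} on $\R^3$ with no apparent horizon.
\item[\rm(ii)] If $\eta>1$ and $\beta$ is large enough, depending on $\eta$, then there is no such data set.
\end{enumerate}
\end{theorem}

Let $\eta_c(\beta)$ be the supremum of all $\eta$ for which some monopole data set has no apparent horizon. Theorems \ref{th1} and \ref{th2} show that $\eta_c(\beta)$ is finite if and only if $\beta>0$, that
$$
\sqrt{1+\frac2\beta}\leq\eta_c(\beta)\leq\frac32\sqrt{1+\frac2\beta}\quad\mbox{ for all }\beta>0,
$$
and that
$$
\eta_c(\beta)^2=\frac2\beta+O(\log^2\beta)\quad\mbox{ as }\beta\to0 .
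$$
Within the class \eqref{sph}, the lower bound is also asymptotically exact as $\beta\to\infty$.

By Theorem \ref{th2}(i), the constraints alone give no bound on $\eta$ that is uniform in $\beta$. The full field equations do give one in the static spherical case. For the spacetime metric $-S(r)^2N(r)\,dt^2+g$ they read (see \cite[(2.15)--(2.18)]{LNW})
\begin{align}
(rN)'&=1-U-N\Big(w'^2+\frac{r^2f'^2}{2}\Big),\label{eN}\\
S'&=S\Big(\frac{w'^2}{r}+\frac{rf'^2}{2}\Big),\label{eS}\\
(SNw')'&=Sw\Big(f^2-\frac{1-w^2}{r^2}\Big),\label{ew}\\
(SNr^2f')'&=S\big(2w^2f+r^2V'(f)\big),\label{ef}
\end{align}
where
$$
U=\frac{(1-w^2)^2}{2r^2}+w^2f^2+r^2V(f).
$$
A solution on $(r_h,\infty)$, $r_h\geq0$, with $N,S>0$ is called {\it admissible} if $N,S,w,f$ are continuous up to $r_h$,
$$
rN,\ Nw',\ r^2Nf'\to0\ \mbox{ as }r\to r_h,\qquad (w,f)\to(0,\eta)\ \mbox{ as }r\to\infty,
$$
and $f(0)=0$ in case $r_h=0$. This covers regular monopoles ($r_h=0$) and black holes ($r_h>0$). No sign or monotonicity is required of $w$ and $f$.

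\begin{theorem}\label{th3}
There is an absolute constant $\eta_0$ with the following property. If $\eta>\eta_0$ and $\beta\geq0$, then every admissible solution of \eqref{eN}--\eqref{ef} has $r_h>0$, $w\equiv0$ and $f\equiv\eta$, so it is a Reissner--Nordstr\"om black hole.
\end{theorem}

We do not find the exact value of $\eta_c(\beta)$ for fixed $\beta>0$, and static solutions without symmetry are not covered when $\beta=0$.

Section 2 recalls the results we need on the Jang equation and on Callias operators, together with some elementary computations. Section 3 is devoted to a scalar curvature inequality that is more general than \eqref{con}. The three theorems are proved in Section 4.

\section{Preliminary results}

We begin with the existence theorem and the curvature identity of Schoen and Yau for the Jang equation.

\begin{proposition}\label{pJ}{\rm (See \cite[Proposition 4 and (2.25)]{SY81} and \cite[Proposition 7 and the proof of Proposition 9]{Ei})}
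Assume that $(M,g,k)$ is smooth, satisfies condition {\rm(i)} in Section \ref{sec1} and contains no apparent horizon. Then there are a smooth function $u$ and a smooth vector field $X$ on $M$ such that the metric $h=g+du\otimes du$ satisfies
$$
R_h\geq2\big(\rho-J(\xi)\big)+2|X|_h^2-2\dv_hX,\quad\mbox{ where }\ \xi=\frac{\nabla_gu}{\sqrt{1+|du|_g^2}}.
$$
\end{proposition}

The cited results give a solution $u$ of the Jang equation on an exterior domain whose boundary consists of apparent horizons. Under our assumption this domain is all of $M$.

The dominant energy condition gives only $\rho-J(\xi)\geq0$. The next lemma shows that this quantity controls the whole of \eqref{en}, provided the latter is measured in the metric $h$.

\begin{lemma}\label{lJ}
Let $\rho,J$ be given by \eqref{con} and let $h,\xi$ be as above. Then $2(\rho-J(\xi))\geq\E_h$.
\end{lemma}

\begin{proof}
At a given point take a $g$-orthonormal frame with $\xi=te_1$, $0\leq t<1$. Then $\sqrt{1-t^2}\,e_1,e_2,e_3$ is $h$-orthonormal, so
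$$
\E_g-\E_h=t^2\big(|D_1\phi|^2+|F_{12}|^2+|F_{13}|^2\big).
$$
Hence
$$
2J(\xi)=2t\big(\Pi\cdot D_1\phi+E_2\cdot F_{12}+E_3\cdot F_{13}\big)\leq|\Pi|^2+|E|_g^2+\E_g-\E_h=2\rho-\E_h. \qedhere
$$
\end{proof}

Let $h$ be a complete metric on $M$. An oriented $3$-manifold is spin, so we may fix a spinor bundle $\mathbb S$ with Clifford multiplication $c$. Let $\tau=(\tau_1,\tau_2,\tau_3)$ be the Pauli matrices. An $\R^3$-valued $1$-form $\tilde A$ with curvature $\tilde F$ defines the unitary connection $d-\frac i2\tilde A\cdot\tau$ on $M\times\C^2$, and hence a Dirac operator $\D=\sum_jc(e_j)\nabla_j$ on $\mathbb S\otimes\C^2$. The Lichnerowicz formula \cite[Theorem II.8.17]{LM} reads
\begin{equation}\label{lich}
\D^2=\nabla^*\nabla+\frac{R_h}{4}+\mathcal R,\qquad \mathcal R=-\frac i2\sum_{j<l}c(e_j)c(e_l)\otimes(\tilde F_{jl}\cdot\tau).
\end{equation}
We write $\|\cdot\|$ for the pointwise operator norm. Since $\|a\cdot\tau\|=|a|$ for $a\in\R^3$,
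\begin{equation}\label{Rb}
\|\mathcal R\|\leq\frac12\sum_{i<j}|\tilde F_{ij}|.
\end{equation}

\begin{proposition}\label{pC}{\rm (See \cite{An} and \cite{Bu})}
Let $\Psi$ be a smooth Hermitian endomorphism of $M\times\C^2$ such that $\Psi$ and the bundle map $[\D,\Psi]=\sum_jc(e_j)\otimes\nabla_j\Psi$ are bounded. Assume that $\Psi^2-\|[\D,\Psi]\|$ is uniformly positive outside a compact set. Then $\D+i\Psi$ is a Fredholm operator in $L^2$. Up to sign, its index is the first Chern number of the positive eigenbundle of $\Psi$ over a large coordinate sphere.
\end{proposition}

\begin{remark}\label{rem}\rm
We shall use the following computations.
\begin{enumerate}
\item[(i)] Where $\phi\neq0$, write $f=|\phi|$ and $n=\phi/f$. Given a function $s=s(f)$, let
\begin{equation}\label{At}
\tilde A=A+a,\qquad a_i=-s\,n\times D_in .
\end{equation}
The covariant derivative of $n$ with respect to $\tilde A$ is $(1-s)Dn$. Using $[D_i,D_j]n=F_{ij}\times n$ we find
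\begin{align*}
D_ia_j-D_ja_i={}&-s'\big(\partial_if\,n\times D_jn-\partial_jf\,n\times D_in\big)\\
&-2s\,D_in\times D_jn-s\,n\times(F_{ij}\times n),
\end{align*}
and $a_i\times a_j=s^2D_in\times D_jn$. Put $G_{ij}=D_i\phi\times D_j\phi$, and let $\parallel$ and $\perp$ denote the components parallel and orthogonal to $n$. Then
\begin{equation}\label{Ft}
\tilde F=F^\parallel+(1-s)F^\perp-\frac{2s-s^2}{f^2}\,G^\parallel-\frac{s'}{f}\,G^\perp .
\end{equation}
For $s\equiv1$ this is the abelian field strength of 't Hooft \cite{tH}.

\item[(ii)] For the data \eqref{sph} we have $R_g=2(1-(rN)')/r^2$ and
$$
|F|_g^2=\frac{2Nw'^2}{r^2}+\frac{(1-w^2)^2}{r^4},\qquad|D\phi|_g^2=Nf'^2+\frac{2w^2f^2}{r^2}.
$$
Thus \eqref{con} reduces to \eqref{eN}. If $S>0$ solves \eqref{eS}, then \eqref{eN} is equivalent to
\begin{equation}\label{eZ}
Z'=S(1-U),\quad\mbox{ where }Z=rSN.
\end{equation}
\end{enumerate}
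\end{remark}

\begin{lemma}\label{lU}
Let $N>0$ solve \eqref{eN} on $(r_h,\infty)$, with $rN\to0$ as $r\to r_h$. Then $N\leq1$. If, in addition, $U\geq1+\varepsilon$ on $[a,b]\subset(r_h,\infty)$ for some $\varepsilon>0$, then
$$
b\leq\Big(1+\frac1\varepsilon\Big)a\quad\mbox{ and }\quad|f(b)-f(a)|\leq\sqrt{2/\varepsilon}.
$$
\end{lemma}

\begin{proof}
From $(rN)'\leq1$ we get $N\leq1$. On $[a,b]$ we have $(rN)'\leq-\varepsilon$, so $\varepsilon(b-a)\leq aN(a)\leq a$. On the same interval,
$$
rN'\leq-\varepsilon-\tfrac12Nr^2f'^2\leq-\sqrt{2\varepsilon N}\,r|f'|.
$$
Hence $|f'|\leq-\sqrt{2/\varepsilon}\,(\sqrt N)'$, and we integrate over $[a,b]$.
\end{proof}

\section{Non-existence results for a general curvature inequality}

In this section $M$ is as in Section \ref{sec1} and $h$ is any complete metric on $M$. We consider smooth fields $A,\phi$ and a smooth vector field $X$ such that
\begin{equation}\label{gen}
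R_h\geq\E_h+2|X|_h^2-2\dv_hX\quad\mbox{ in }M,
\end{equation}
and
\begin{equation}\label{inf}
|\phi|\to\eta,\quad|D\phi|_h\to0\quad\mbox{ at infinity}.
\end{equation}
All norms and integrals refer to $h$. No condition is imposed on $X$ at infinity.

Our first step is an a priori estimate for $\D$. The connection $\tilde A$ that defines $\D$ is arbitrary and need not equal $A$. For $X=0$ the argument is that of Friedrich \cite{Fr}.

\begin{lemma}\label{lD}
Assume \eqref{gen}. Let $0<\gamma\leq4/3$, or $0<\gamma\leq3/2$ if $X=0$. Then every smooth compactly supported section $\psi$ of $\mathbb S\otimes\C^2$ satisfies
\begin{equation}\label{Dest}
\int_M|\D\psi|^2\geq\gamma\int_M\Big(\frac14\E_h-\|\mathcal R\|\Big)|\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lich}, \eqref{gen} and an integration by parts,
$$
\int_M|\D\psi|^2\geq\int_MT+\int_M\Big(\frac14\E_h-\|\mathcal R\|\Big)|\psi|^2,
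$$
where
$$
T=|\nabla\psi|^2+{\rm Re}\langle\nabla_X\psi,\psi\rangle+\frac12|X|^2|\psi|^2 .
$$
At a given point choose an orthonormal frame with $X=|X|e_1$. The inequalities of Young and Cauchy--Schwarz give
$$
T\geq\frac12|\nabla_1\psi|^2+|\nabla_2\psi|^2+|\nabla_3\psi|^2\geq\frac14\Big(\sum_j|\nabla_j\psi|\Big)^2\geq\frac14|\D\psi|^2.
$$
If $X=0$, then $T=|\nabla\psi|^2\geq\frac13|\D\psi|^2$. This proves \eqref{Dest} for $\gamma=4/3$ and $\gamma=3/2$ respectively. Smaller values of $\gamma$ follow because the left-hand side of \eqref{Dest} is nonnegative.
\end{proof}

This estimate reduces the vanishing of the charge to a pointwise inequality.

\begin{lemma}\label{lB}
Assume \eqref{gen} and \eqref{inf}. Let $\gamma$ be as in Lemma \ref{lD} and let $\Psi$ be as in Proposition \ref{pC}. Suppose that $\Psi$ and $\phi\cdot\tau$ have the same positive eigenbundle near infinity, and that
$$
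B:=\gamma\Big(\frac14\E_h-\|\mathcal R\|\Big)+\lambda_{\min}(\Psi^2)-\|[\D,\Psi]\|
$$
has a positive infimum on $M$. Then $Q=0$.
\end{lemma}

\begin{proof}
For compactly supported $\psi$, Lemma \ref{lD} yields
$$
\int_M|(\D\pm i\Psi)\psi|^2=\int_M\Big(|\D\psi|^2+|\Psi\psi|^2\pm\langle i[\D,\Psi]\psi,\psi\rangle\Big)\geq\inf_MB\int_M|\psi|^2 .
$$
Since $h$ is complete, $\D$ is essentially self-adjoint. As $\Psi$ is bounded, the closures of $\D+i\Psi$ and $\D-i\Psi$ are adjoint to each other. Both are injective by the above estimate, so the index of $\D+i\Psi$ is zero.

Over a large sphere, the positive eigenbundle of $\phi\cdot\tau$ is the pullback of the Hopf line bundle by $\phi/|\phi|$. Its Chern number is $\pm Q$, and Proposition \ref{pC} gives $Q=0$.
\end{proof}

We can now prove the general result behind Theorem \ref{th1}.

\begin{theorem}\label{thg}
Assume $\beta>0$ and that at least one of the following holds:
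\begin{enumerate}
\item[\rm(i)] $\eta^2>\frac94+\frac{2\sqrt3}{\beta}$;
\item[\rm(ii)] $X=0$ and $\eta^2>2+\frac{2\sqrt3}{\beta}$;
\item[\rm(iii)] $\eta^2>\frac2\beta+\big(5+\log(1+\frac2\beta)\big)^2$.
\end{enumerate}
Then \eqref{gen}--\eqref{inf} has no solution with $Q\neq0$.
\end{theorem}

\begin{proof}
Write $f=|\phi|$. Applying $\frac12t\leq\frac14t^2+\frac14$ to the three components of $F$, we get
\begin{equation}\label{F3}
\frac12\sum_{i<j}|F_{ij}|\leq\frac14|F|^2+\frac34 .
\end{equation}

(i)--(ii) Let $\gamma=4/3$ in case (i) and $\gamma=3/2$ in case (ii). In both cases $d:=\eta^2-3/\gamma$ satisfies $\beta d>2\sqrt3$. We take
$$
\tilde A=A,\qquad\Psi=\kappa\,\phi\cdot\tau,\qquad\kappa=\sqrt{\gamma\beta^2d/8}.
$$
Then $\Psi^2=\kappa^2f^2$ and $\|[\D,\Psi]\|\leq\sqrt3\,\kappa|D\phi|$. By \eqref{inf}, $\Psi$ satisfies the hypotheses of Proposition \ref{pC}. From \eqref{Rb} and \eqref{F3},
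\begin{align*}
B&\geq\frac\gamma4\big(|D\phi|^2+2V-3\big)+\kappa^2f^2-\sqrt3\,\kappa|D\phi|\\
&\geq\frac\gamma4(2V-3)+\kappa^2\Big(f^2-\frac3\gamma\Big).
\end{align*}
Put $t=f^2-3/\gamma$, so that $2V=\beta^2(d-t)^2/4$. Our choice of $\kappa$ cancels the term linear in $t$, and we obtain
$$
B\geq\frac{\gamma}{16}\big(\beta^2(d^2+t^2)-12\big)\geq\frac{\gamma}{16}(\beta^2d^2-12)>0 .
$$
Lemma \ref{lB} gives $Q=0$.

(iii) We choose a connection that is abelian where $f\geq3$, so that the constant $3/4$ in \eqref{F3} improves to $1/4$ there. Where $f\leq3$, the loss is paid for by taking $\Psi$ to be the identity.

Let $\ell=\log(1+2/\beta)$ and $L=\frac92+\ell$, so that $L<\eta$. If $f\leq L$, then $\eta^2-f^2\geq\frac2\beta+4$. Hence
\begin{equation}\label{Vb}
2V\geq(1+2\beta)^2\geq1+4\beta\quad\mbox{ where }f\leq L.
\end{equation}

Fix a smooth function $s:[0,\infty)\to[0,1]$ with $s=0$ near $0$, $s=1$ on $[3,\infty)$ and $0\leq s'(t)\leq t/2$. Then $s(t)\leq t^2/4$. Define $\tilde A$ by \eqref{At}, with $\tilde A=A$ near the zeros of $\phi$.

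Next, fix a smooth function $m:[0,\infty)\to[-1,1]$ such that
\begin{equation}\label{mb}
m=1\mbox{ on }[0,3],\qquad m=-1\mbox{ on }[L,\infty),\qquad m'^2\leq m^2+\frac\beta2 .
\end{equation}
We may take $m=\sqrt{\beta/2}\,\sinh\theta$, where $\theta$ decreases from $\theta_0={\rm arsinh}\sqrt{2/\beta}$ to $-\theta_0$ on $[3,L]$ with $|\theta'|\leq1$. This is possible because $2\theta_0\leq\log4+\ell<L-3$. With $P_\pm=\frac12(1\pm n\cdot\tau)$ we set
$$
\Psi=P_++m(f)P_-,
$$
which is understood to be the identity wherever $f\leq3$. The projections $P_\pm$ are parallel where $f\geq3$, by Remark \ref{rem}(i). Therefore
$$
\lambda_{\min}(\Psi^2)=m(f)^2,\qquad\|[\D,\Psi]\|=|m'(f)|\,|df|\quad\mbox{ in }M.
$$
Near infinity $f>L$, so $\Psi=n\cdot\tau$ is parallel there. Thus $\Psi$ satisfies the hypotheses of Proposition \ref{pC} and has the positive eigenbundle required in Lemma \ref{lB}. We take $\gamma=1$ and estimate $B$ in two regions.

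\noindent{\bf Case 1:} $f\leq3$. Both coefficients of $G$ in \eqref{Ft} are at most $1/2$ in absolute value, so $|\tilde F_{ij}|\leq|F_{ij}|+\frac12|D_i\phi||D_j\phi|$. By \eqref{Rb} and \eqref{F3},
$$
\|\mathcal R\|\leq\frac14|F|^2+\frac34+\frac14|D\phi|^2 .
$$
Since $m=1$ and $m'=0$ here, $B\geq\frac14$.

\noindent{\bf Case 2:} $f>3$. Now \eqref{Ft} gives $\tilde F=\omega\,n$, where $\omega$ is the real $2$-form
$$
\omega_{ij}=n\cdot F_{ij}-n\cdot(D_in\times D_jn).
$$
The three products $c(e_i)c(e_j)$, $i<j$, are skew-Hermitian, anticommute and have square $-1$. It follows that
$$
\|\mathcal R\|=\frac12|\omega|\leq\frac12|F|+\frac12|Dn|^2\leq\frac14|F|^2+\frac14+\frac14f^2|Dn|^2 .
$$
Since $|D\phi|^2=|df|^2+f^2|Dn|^2$, we deduce
$$
B\geq\frac14\big(|df|^2+2V-1\big)+m^2-|m'||df|\geq\frac14(2V-1)+m^2-m'^2 .
$$
If $f\leq L$, this is at least $\beta/2$ by \eqref{Vb} and \eqref{mb}. If $f\geq L$, it is at least $3/4$.

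Hence $B\geq\min\{1/4,\beta/2\}$ on $M$, and Lemma \ref{lB} gives $Q=0$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{th1}}

(i) Suppose that a monopole data set contains no apparent horizon, and let $h$ and $X$ be given by Proposition \ref{pJ}. By Lemma \ref{lJ}, inequality \eqref{gen} holds. Since $h\geq g$, the metric $h$ is complete and $|D\phi|_h\leq|D\phi|_g$, so \eqref{inf} holds as well. As $Q\neq0$, parts (i) and (iii) of Theorem \ref{thg} imply $\eta^2\leq\Lambda(\beta)$.

(ii) If $\tr_gk=0$, the first equation in \eqref{con} gives $R_g\geq\E_g$. We apply parts (ii) and (iii) of Theorem \ref{thg} with $h=g$ and $X=0$. The last assertion follows because the time slices of a static spacetime have $k=0$. \qed

\subsection{Proof of Theorem \ref{th2}}

(i) Since $\beta(\eta^2-1)<2$, we can choose $0<b<\min\{1,\eta\}$ such that $\nu:=\frac\beta2(\eta^2-b^2)<1$. Then $2V\leq\nu^2$ on $[b,\eta]$. Given a small $\delta>0$, take a smooth nondecreasing function $f$ with
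$$
f=0\mbox{ near }0,\qquad f=b\mbox{ on }[\delta,1],\qquad f=\eta\mbox{ on }[1+\delta,\infty).
$$
Take also a smooth function $w$ with $w=1$ near $0$, $w=0$ on $[1+\delta,\infty)$ and
$$
(1-r^2)_+\leq w^2\leq\min\{1,(1-r^2)_++\delta\}.
$$
Then $0\leq1-w^2\leq\min\{r^2,1\}$, and therefore
$$
U\leq\left\{
\begin{aligned}
&b^2+\delta^2\big(\tfrac12+V(0)\big)&&\quad\mbox{ if }0<r\leq\delta,\\
&\tfrac12(1+\nu^2)r^2+b^2(1-r^2)+\delta&&\quad\mbox{ if }\delta\leq r\leq1,\\
&\tfrac12+\tfrac12(1+\delta)^2\nu^2+\delta\eta^2&&\quad\mbox{ if }r\geq1.
\end{aligned}
\right.
$$
For small $\delta$ we thus have $U<1$ everywhere. Let $S$ solve \eqref{eS} with $S(0)=1$, and define
$$
N(r)=\frac1{rS(r)}\int_0^rS(1-U)\,dt>0 .
$$
By Remark \ref{rem}(ii), the data \eqref{sph} solve \eqref{con}. Near the origin $A=0$, $\phi=0$ and $N=1-V(0)r^2/3$, so the data are smooth. For $r\geq1+\delta$ we have $\phi=\eta\hat x$, $D\phi=0$, $\rho=1/(2r^4)$ and
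\begin{equation}\label{RN}
N=1-\frac{2M_0}{r}+\frac1{2r^2}
\end{equation}
for some constant $M_0$. We have obtained a monopole data set with $Q=1$.

Since $k=0$, an apparent horizon would be a closed minimal surface. All the spheres $\{|x|=r\}$ have mean curvature $2\sqrt N/r>0$. The maximum principle, applied at a point of the surface where $r$ is largest, shows that no such surface exists.

(ii) Consider a monopole data set of the form \eqref{sph} on $\R^3$. Then $f(0)=0$, and we may assume $f\to\eta$ at infinity. Fix $1<p<q<\eta$. Let $a$ be the largest radius at which $f=p$, and let $b>a$ be the first radius after $a$ at which $f=q$. For $r\geq a$,
$$
U\geq\frac{(1-w^2)^2}{2r^2}+p^2w^2\geq p^2-\frac12p^4r^2 .
$$
With $\varepsilon=(p^2-1)/2$ and $r_p=\sqrt{p^2-1}/p^2$, this gives $U\geq1+\varepsilon$ whenever $a\leq r\leq r_p$. By Lemma \ref{lU}, $a\geq a_0:=\varepsilon r_p/(1+\varepsilon)$, a number independent of $\beta$. For large $\beta$ it follows that
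$$
U\geq r^2V(f)\geq\frac{a_0^2\beta^2}{8}(\eta^2-q^2)^2\geq1+\frac{4}{(q-p)^2}\quad\mbox{ on }[a,b].
$$
Lemma \ref{lU} now gives $q-p\leq(q-p)/\sqrt2$, which is a contradiction. \qed

\subsection{Proof of Theorem \ref{th3}}

Consider an admissible solution with $\eta\geq16$. Below, $C$ denotes absolute constants. We put
$$
Y=SNr^2f',\qquad W=SNww'.
$$
Both functions tend to zero as $r\to r_h$.

We first show that $f\leq\eta$. Suppose that $(a,b)$, $b\leq\infty$, is a component of $\{f>\eta\}$. Then $Y(a+)\geq0$, and $Y'\geq0$ on $(a,b)$ by \eqref{ef}. So $f$ is nondecreasing on $(a,b)$, although $f(r)\to\eta$ as $r\to b$. This is impossible. The same argument, applied to $W$ on a component of $\{w^2>1\}$, shows that $w^2\leq1$.

Let $r_0\geq r_h$ be the smallest number such that $f\geq\eta/2$ on $[r_0,\infty)$. If $r_0<r\leq1/2$, then $U\geq2(1-w^2)^2+4w^2\geq2$. Lemma \ref{lU} therefore gives $r_0\geq1/4$. Hence $f^2-r^{-2}\geq\eta^2/8$ for $r>r_0$, and \eqref{ew} yields
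\begin{equation}\label{Wi}
W'\geq SNw'^2+\frac{\eta^2}{8}Sw^2\quad\mbox{ on }(r_0,\infty).
\end{equation}
Since $W$ is nondecreasing on this interval and $w\to0$, we have $W\leq0$ there. Note also that $V'(f)\leq0$ on $(r_0,\infty)$. There are two cases.

\noindent{\bf Case 1:} $r_0=r_h$. Then $r_h>0$. Since $W(r_h+)=0$, we get $W\equiv0$, and so $w\equiv0$ by \eqref{Wi}. Now $Y'\leq0$ by \eqref{ef}, so $f$ is nonincreasing. As $f\leq\eta$ and $f\to\eta$, we conclude that $f\equiv\eta$. Thus $S$ is constant and $N$ is given by \eqref{RN}.

\noindent{\bf Case 2:} $r_0>r_h$. Then $f(r_0)=\eta/2$, and we shall prove that $\eta\leq C$. Let $r_1$ be the first radius after $r_0$ at which $f=3\eta/4$. The equations are unchanged when $S$ is multiplied by a constant, so we may assume $S(r_1)=1$.

\noindent{\it Step 1: Integral estimates.} By \eqref{eS} and $N\leq1$,
\begin{equation}\label{kin}
\int_{r_0}^{r_1}SNr^2f'^2\leq2\int_{r_0}^{r_1}rS'\leq2r_1 .
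\end{equation}
Let $\chi=4f/\eta-2$ on $[r_0,r_1]$ and $\chi=1$ on $[r_1,\infty)$. Then $0\leq\chi\leq1$ and $\chi(r_0)=0$. We multiply \eqref{Wi} by $\chi^2$ and integrate by parts. Using $W\leq0$, Young's inequality, $r_0\geq1/4$ and \eqref{kin}, we find
\begin{equation}\label{wI}
\frac{\eta^2}{8}\int_{r_0}^\infty\chi^2Sw^2\leq\int_{r_0}^{r_1}SNw^2\chi'^2\leq\frac{Cr_1}{\eta^2}.
\end{equation}
Next we multiply \eqref{ef} by $\chi^2$ and integrate over $[r_0,R]$, where $R\geq r_1$. By \eqref{kin} and \eqref{wI},
\begin{equation}\label{YI}
Y(R)+\int_{r_1}^RSr^2|V'(f)|\leq\frac8\eta\int_{r_0}^{r_1}SNr^2f'^2+2\eta\int_{r_0}^\infty\chi^2Sw^2\leq\frac{Cr_1}{\eta}.
\end{equation}
Since $f\leq\eta$ and $f\to\eta$, we have $Y(R)\geq0$ for some arbitrarily large values of $R$. Also, $V\leq\eta|V'|$ on $[\eta/2,\eta]$. Hence \eqref{YI} gives $\int_{r_1}^\infty Sr^2V(f)\leq Cr_1$. For $r\geq r_1$,
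$$
0\leq U-\frac1{2r^2}=w^2\Big(f^2-\frac{2-w^2}{2r^2}\Big)+r^2V(f)\leq\eta^2w^2+r^2V(f).
$$
We may therefore write \eqref{eZ} on $[r_1,\infty)$ as
\begin{equation}\label{Zq}
Z'=Sq-\zeta,\quad\mbox{ where }\ q(r)=1-\frac1{2r^2},\quad\zeta\geq0,\quad\int_{r_1}^\infty\zeta\leq Cr_1 .
\end{equation}

\noindent{\it Step 2: A lower bound for $Z$.} Let $I(r)=\int_{r_1}^rS|q|$ and $r_*=1/\sqrt2$. The function $q$ is negative only for $r<r_*$. If $r_1<r_*$, then \eqref{Zq} and $Z(r_*)>0$ give $I(r_*)\leq Z(r_1)\leq r_1$. Integrating \eqref{Zq}, we obtain in all cases
\begin{equation}\label{ZI}
Z(r)\geq I(r)-C_1r_1\quad\mbox{ for all }r\geq r_1,
\end{equation}
with an absolute constant $C_1\geq1$. Since $S$ is nondecreasing and $|q(r)|\geq|r-r_*|/r$, we also have
\begin{equation}\label{Iab}
I(b)\geq S(a)\frac{(b-a)^2}{4b}\quad\mbox{ for all }r_1\leq a<b .
\end{equation}
In particular, there is $r_2>r_1$ with $I(r_2)=2C_1r_1$. Taking $a=r_1$ and $b=r_2$ in \eqref{Iab} shows that $r_2\leq Cr_1$.

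\noindent{\it Step 3: The variation of $f$.} On $[r_1,r_2)$, estimate \eqref{Iab} gives $S(r)\leq Cr_1^2(r_2-r)^{-2}$. By Young's inequality and \eqref{eS},
$$
|f'|\leq\frac{rf'^2}{2}S^{-1/4}+\frac{S^{1/4}}{2r}\leq S'S^{-5/4}+\frac{C}{\sqrt{r_1(r_2-r)}}.
$$
Integrating over $[r_1,r_2]$, we get $f(r_2)-f(r_1)\leq C$.

For $r\geq r_2$, estimates \eqref{ZI} and \eqref{Iab} give
$$
Z(r)\geq\frac12I(r)\geq\frac12\max\Big\{2r_1,\frac{(r-r_1)^2}{4r}\Big\}\geq\frac r{32}.
$$
By \eqref{YI} it follows that $f'=Y/(rZ)\leq Cr_1/r^2$ for $r\geq r_2$, so $\eta-f(r_2)\leq C$. Adding the two bounds, we find
$$
\frac\eta4=\eta-f(r_1)\leq C .
$$
Thus Case 2 cannot occur when $\eta$ exceeds an absolute constant $\eta_0\geq16$. \qed

\begin{thebibliography}{99}

\bibitem{An} N. Anghel, On the index of Callias-type operators, {\it Geom. Funct. Anal.} {\bf 3} (1993), 431--438.

\bibitem{BFM1} P. Breitenlohner, P. Forg\'acs and D. Maison, Gravitating monopole solutions, {\it Nuclear Phys. B} {\bf 383} (1992), 357--376.

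\bibitem{BFM2} P. Breitenlohner, P. Forg\'acs and D. Maison, Gravitating monopole solutions II, {\it Nuclear Phys. B} {\bf 442} (1995), 126--156; arXiv:gr-qc/9412039.

\bibitem{Bu} U. Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac operators, {\it Math. Ann.} {\bf 303} (1995), 241--279.

\bibitem{Ca} C. Callias, Axial anomalies and index theorems on open spaces, {\it Comm. Math. Phys.} {\bf 62} (1978), 213--234.

\bibitem{Ce} S. Cecchini, Callias-type operators in $C^*$-algebras and positive scalar curvature on noncompact manifolds, arXiv:1611.01800.

\bibitem{Ei} M. Eichmair, The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight, {\it Comm. Math. Phys.} {\bf 319} (2013), 575--593; arXiv:1206.2553.

\bibitem{Fr} T. Friedrich, Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung, {\it Math. Nachr.} {\bf 97} (1980), 117--146.

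\bibitem{Gi} G.W. Gibbons, Self-gravitating magnetic monopoles, global monopoles and black holes, Lecture Notes in Phys. {\bf 383}, Springer, 1991; arXiv:1109.3538.

\bibitem{HKK} B. Hartmann, B. Kleihaus and J. Kunz, Gravitationally bound monopoles, {\it Phys. Rev. Lett.} {\bf 86} (2001), 1422--1425.

\bibitem{HKKZ} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem, {\it Int. Math. Res. Not.} (2024).

\bibitem{tH} G. 't Hooft, Magnetic monopoles in unified gauge theories, {\it Nuclear Phys. B} {\bf 79} (1974), 276--284.

\bibitem{Kh} M. Khuri, Inequalities between size and charge for bodies and the existence of black holes due to concentration of charge, arXiv:1505.04516.

\bibitem{LM} H.B. Lawson and M.-L. Michelsohn, {\it Spin Geometry}, Princeton University Press, 1989.

\bibitem{LNW} K. Lee, V.P. Nair and E.J. Weinberg, Black holes in magnetic monopoles, {\it Phys. Rev. D} {\bf 45} (1992), 2751--2761; arXiv:hep-th/9112008.

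\bibitem{Ll} M. Llarull, Sharp estimates and the Dirac operator, {\it Math. Ann.} {\bf 310} (1998), 55--71.

\bibitem{LW} A. Lue and E.J. Weinberg, Magnetic monopoles near the black hole threshold, {\it Phys. Rev. D} {\bf 60} (1999), 084025.

\bibitem{MK} E. Malec and P. Koc, Trapped surfaces in monopole-like Cauchy data of Einstein--Yang--Mills--Higgs equations, {\it J. Math. Phys.} {\bf 31} (1990).

\bibitem{Ol} T.A. Oliynyk, An existence proof for the gravitating BPS monopole, {\it Ann. Henri Poincar\'e} {\bf 7} (2006), 199--232; arXiv:0810.3735.

\bibitem{Or} M.E. Ortiz, Curved-space magnetic monopoles, {\it Phys. Rev. D} {\bf 45} (1992), R2586--R2589.

\bibitem{SY81} R. Schoen and S.-T. Yau, Proof of the positive mass theorem II, {\it Comm. Math. Phys.} {\bf 79} (1981), 231--260.

\bibitem{SY83} R. Schoen and S.-T. Yau, The existence of a black hole due to condensation of matter, {\it Comm. Math. Phys.} {\bf 90} (1983), 575--579.

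\bibitem{Ze} R. Zeidler, Width, largeness and index theory, arXiv:2008.13754.

\end{thebibliography}

\end{document}
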